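\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage{mathtools}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\def\A{\mathbb{A}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\K{\mathbb{K}}
\def\O{\mathcal{O}}
\newcommand\Qbar{\overline{\Q}}
\newcommand\Lbar{\overline{L}}
\newcommand\Jac{\mathrm{Jac}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[Finiteness of periodic parameters]{A short proof of the finiteness of periodic parameters in families of plane polynomial automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a family of plane polynomial automorphisms of H\'enon type over a curve, with a marked point that is not globally periodic, all defined over a number field. Y.~Zhang proved that the marked point is periodic for only finitely many parameters when the Jacobian is a constant of modulus different from $1$. We give a short proof of this theorem, valid as soon as the Jacobian is not identically equal to a root of unity.

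The proof uses neither equidistribution nor the local dynamics at periodic points. By two classical inequalities on arithmetic surfaces, infinitely many periodic parameters would force a multiplicative relation between B\"ottcher coordinates at one puncture of the parameter curve. An auxiliary polynomial shows that there is no such relation.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Periodic parameters of marked points}
\subsubsection{Background and motivation}
Let a map of the plane and a point of the plane both depend algebraically on one parameter. Asking the point to have a given period imposes two equations on that parameter, so one expects few solutions, even when all periods are allowed. For torsion points in families of abelian varieties, this expectation is part of the relative Manin-Mumford conjecture; see Masser and Zannier \cite{MZ} and Gao and Habegger \cite{GH}.

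For a single plane polynomial automorphism, the question is whether a curve can contain infinitely many periodic points. It was raised by Dujardin and Favre \cite{DF} and recently settled by Gauthier and Y.~Zhang \cite{GZ}. Families in which the map also varies were studied by Ingram \cite{Ingram}, by Hsia and Kawaguchi \cite{HK}, and by Y.~Zhang \cite{Zhang}, whose finiteness theorem is the subject of this paper.

\subsubsection{Dynamical setting and main result}
A polynomial automorphism of $\A^2$ is of \emph{H\'enon type} if it is conjugate to a composition of maps $(x,y)\mapsto(y,p_i(y)-\delta_ix)$ with $\deg p_i\geq2$ and $\delta_i\neq0$. Fix a number field $\K\subset\C$ and a smooth, geometrically irreducible, quasi-projective curve $\Lambda$ over $\K$. Let $(f_t)_{t\in\Lambda}$ be an algebraic family of such automorphisms and let $\sigma\colon\Lambda\to\A^2$ be a morphism, called a \emph{marked point}. We write
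\[
\sigma_n(t)=(x_n(t),y_n(t))\coloneqq f_t^n(\sigma(t)),\qquad n\in\Z,
\]
and call $\sigma$ \emph{globally periodic} if $\sigma_n=\sigma$ for some $n\geq1$.

\begin{thm}\label{main}
Let $f_t$ be an algebraic family of polynomial automorphisms of H\'enon type parameterized by $\Lambda$, and let $\sigma$ be a marked point, both defined over $\K$. Assume that $\sigma$ is not globally periodic and that the function $t\mapsto\Jac(f_t)$ is not identically equal to a root of unity. Then
\[
S\coloneqq\{t\in\Lambda(\C)\mid\sigma(t)\text{ is periodic for }f_t\}
\]
is finite.
\end{thm}

The main theorem of Y.~Zhang \cite[Theorem 1.1]{Zhang} is the case where the Jacobian is a constant with $|\Jac(f_t)|_v\neq1$ at some archimedean place $v$. Under the weaker hypothesis above, he shows that $S$ can be infinite only if the periodic points are neutral \cite[Theorem 1.2]{Zhang}, and he expects finiteness. Theorem~\ref{main} confirms this. Some hypothesis on the family is needed, because of the reversible examples in \cite[Proposition 7.1]{DF} and \cite[Theorem D]{HK}. We do not discuss the results of \cite{Zhang} on families of curves.

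\subsubsection{From periodic parameters to a puncture}
The proof in \cite{Zhang} combines equidistribution on quasi-projective varieties \cite{YZ2} with the geometric Northcott property \cite{GV}. It then treats each type of periodic point in turn, by means of two renormalization lemmas and Pesin theory.

We work instead at one puncture of $\Lambda$, and multipliers play no role. Suppose that $S$ is infinite. Near a suitable puncture, the growth of $\sigma_n$ and of the pair $(\sigma_n,\sigma_{-n})$ is governed by two meromorphic germs $\zeta$ and $\eta$, which are values of B\"ottcher coordinates. We prove two incompatible statements about them.
\begin{itemize}
\item For some integers $a>b>0$, the germ $\zeta^a/\eta^b$ is a rational function on $\Lambda$ (Proposition~\ref{relation}).
\item If the Jacobian is not a root of unity, no such germ is rational (Proposition~\ref{norelation}).
\end{itemize}
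Besides basic facts on curves and heights, we quote three results: the normal form of Friedland and Milnor, S.-W.~Zhang's inequality on an arithmetic surface, and the Hodge index theorem of Faltings and Hriljac. Everything else is proved here.

\subsection{Related works}
The closest work is that of Gauthier and Y.~Zhang \cite{GZ}, which treats a constant map $f$. The general scheme is due to them: the Hodge index theorem gives a relation between B\"ottcher coordinates, and algebraization over a function field turns it into an invariant subvariety of $f\times f^{-1}$. They carry it out with continuous adelic metrics, equidistribution, a rigidity theorem of Cantat and Dujardin \cite{CD}, and Xie's algebraicity criterion \cite{Xie}.

In a family the map may degenerate at a puncture. The continuity of the limiting metrics is then a delicate matter, and only one of the two half-orbits may escape there. Three changes deal with this and also shorten the argument. First, we intersect the line bundles attached to finite iterates, so that no limiting metric and no equidistribution theorem is needed. Second, we compare $\sigma_n$ with $(\sigma_n,\sigma_{-n})$ rather than with $\sigma_{-n}$, which covers one-sided escape. Third, we do not first prove that $\zeta^a/\eta^b$ is a root of unity. We carry it as one more coordinate, moved by $w\mapsto w^d$. This removes both the rigidity theorem and the non-archimedean Green functions.

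The other ingredients have the following origins. The use of S.-W.~Zhang's inequality together with the Hodge index theorem comes from Yuan and S.-W.~Zhang \cite{YZ1}. Passing from Green functions to B\"ottcher coordinates is a method of Baker and DeMarco \cite{BD}. Lemma~\ref{algebraization} is a special case of \cite[Theorem 1.4]{Xie}, proved by the usual auxiliary polynomial of Runge's and Mahler's methods. Proposition~\ref{norelation} is a counterpart of the transcendence results of Nguyen \cite{Nguyen} and Xie \cite{Xie} for B\"ottcher coordinates of polynomials in one variable.

\subsection{Outline}
Section~\ref{seclemmas} contains two elementary lemmas. Section~\ref{secdensity} shows that certain orbits are Zariski dense; this is where the Jacobian enters. In Section~\ref{secbottcher} we construct $\zeta$ and $\eta$ and exclude a relation between them. In Section~\ref{secheights} we produce such a relation when $S$ is infinite. Section~\ref{secproof} concludes.

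\section{Filtration and algebraization lemmas}\label{seclemmas}
\subsection{Filtration}
We call a polynomial automorphism $f$ of $\A^2$ \emph{normalized}, of degree $d\geq2$, if
\begin{equation}\label{normal}
\begin{aligned}
f(x,y)&=(0,y^d)+(\text{terms of degree}<d),\\
f^{-1}(x,y)&=(x^d,0)+(\text{terms of degree}<d).
\end{aligned}
\end{equation}
Exchanging $x$ and $y$ exchanges the roles of $f$ and $f^{-1}$.

Suppose that the ground field has an absolute value, and let $\|\cdot\|$ be the maximum norm. Let $M\geq1$ be the largest absolute value of a coefficient of $f$ or $f^{-1}$. Put $R\coloneqq M$ in the non-archimedean case and $R\coloneqq4d^2M$ in the archimedean case, and set
\[
V^+\coloneqq\{|y|\geq|x|,\ |y|>R\},\qquad V^-\coloneqq\{|x|\geq|y|,\ |x|>R\}.
\]
The next lemma is the usual filtration of \cite{FM,BS}.

\begin{lem}\label{filtration}
Let $f$ be normalized.
\begin{enumerate}
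\item If $(x,y)\in V^+$, then $(x',y')\coloneqq f(x,y)\in V^+$. Moreover $|y'|=|y|^d$ in the non-archimedean case, and $|y'/y^d-1|\leq1/4$ in the archimedean case. The symmetric statement holds for $f^{-1}$ and $V^-$.
\item Every periodic point $z$ satisfies $\|z\|\leq R$.
\item For all $z$ and all $n\geq0$, we have $\|f^{-n}(z)\|\leq(R\max\{1,\|z\|\})^{d^n}$.
\end{enumerate}
\end{lem}
\begin{proof}
There are at most $d^2$ monomials of degree less than $d$, and on $V^+$ each of them has absolute value at most $|y|^{d-1}$. Hence $|x'|$ and $|y'-y^d|$ are less than $|y|^d$, and less than $|y|^d/4$ in the archimedean case. This gives (1). A point of norm greater than $R$ lies in $V^+\cup V^-$, so its orbit is unbounded, whence (2). For (3), note that $T(z)\coloneqq R\max\{1,\|z\|\}$ satisfies
\[
T(f^{-1}(z))\leq R^2\max\{1,\|z\|\}^d\leq T(z)^d.\qedhere
\]
\end{proof}

\subsection{Algebraization}
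Let $B$ be the smooth compactification of $\Lambda$ and let $F\coloneqq\C(B)$. A point $p\in B(\C)$ gives an absolute value $|\cdot|_p=e^{-\ord_p}$ on $F$, with valuation ring $\O_p$ and completion $F_p$. The \emph{polar divisor} and the \emph{degree} of a tuple $\phi\in F^r$ are
\[
D(\phi)\coloneqq\sum_p\log^+\|\phi\|_p\,[p],\qquad\deg\phi\coloneqq\deg D(\phi).
\]
We write $\ord_p\phi$ for the smallest order of a coordinate of $\phi$. If it is positive, any series in $\O_p[[X_1,\dots,X_r]]$ can be evaluated at $\phi$, with value in $F_p$.

\begin{lem}\label{algebraization}
Let $A\in\O_p[[X_1,\dots,X_r]]$ be non-zero and let $c,C>0$. Let $\xi_n\in F^r$ satisfy, for all large $n$,
\[
\ord_p\xi_n\geq cd^n,\qquad\deg\xi_n\leq Cd^n,\qquad A(\xi_n)=0.
\]
Then some non-zero $P\in F[X_1,\dots,X_r]$ vanishes at $\xi_n$ for all large $n$.
\end{lem}
\begin{proof}
Let $\mathfrak m$ be the maximal ideal of $F[[X]]$ and let $e$ be the lowest degree of a term of $A$. For $m>e$, multiplication by $A$ embeds $F[[X]]/\mathfrak m^{m-e}$ in $F[[X]]/\mathfrak m^m$. Thus
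\[
\dim_FF[[X]]/(A,\mathfrak m^m)=\binom{m+r-1}{r}-\binom{m-e+r-1}{r}=O(m^{r-1}).
\]
Fix an integer $j>C/c$ and take $m=j\ell$. The polynomials of degree at most $\ell$ form a space of dimension at least $\ell^r/r!$. So for $\ell$ large there are polynomials $P\neq0$ and $Q$, with $P$ of degree at most $\ell$, such that $P-AQ\in\mathfrak m^{j\ell}$. Multiplying both by an element of $F^*$, we may assume that their coefficients lie in $\O_p$. Then
\[
\ord_pP(\xi_n)=\ord_p(P-AQ)(\xi_n)\geq j\ell cd^n,\qquad\deg P(\xi_n)\leq\ell Cd^n+O(1).
\]
For large $n$, the function $P(\xi_n)$ has more zeros than poles, so it is zero.
\end{proof}

\section{Zariski density of orbits}\label{secdensity}
In this section, $f$ is a normalized automorphism of degree $d$ over an algebraically closed field $k$ of characteristic zero.

\subsection{Invariant hypersurfaces}
The case $r=0$ of the following lemma is due to Bedford and Smillie \cite[Proposition 4.2]{BS}.

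\begin{lem}\label{hypersurface}
Let $l\neq0$ be an integer and let $g$ be a dominant endomorphism of $\A^r$, with $r\geq0$. Let $P\in k[x,y,w_1,\dots,w_r]$ be a non-zero polynomial whose zero set is mapped into itself by $f^l\times g$. Then $P$ does not depend on $(x,y)$. In particular, $f$ has no periodic curve.
\end{lem}
\begin{proof}
By symmetry we may assume $l>0$. Suppose that $P$ depends on $(x,y)$. Over an algebraic closure $k'$ of $k(w)$, the equation $P(x,y,w)=0$ defines a plane curve. Let $\Gamma$ be one of its irreducible components. For $n\geq0$, the polynomial $P(x,y,g^n(w))\in k'[x,y]$ is non-zero because $g$ is dominant, and it vanishes on $f^{ln}(\Gamma)$ by invariance. So the curves $f^{ln}(\Gamma)$ have bounded degree.

Let $z\in\A^2(k'(\Gamma))$ be the generic point of $\Gamma$, and choose a place of $k'(\Gamma)/k'$ at which $\|z\|>1$. At this place $R=1$, and $f^{-1}$ maps the closed unit bidisk into itself. Hence $f^n(z)\in V^+\cup V^-$ for all $n\geq0$. If $f^n(z)\in V^-$, then $\|z\|=\|f^n(z)\|^{d^n}$, which is impossible for large $n$ since the valuation is discrete. So the orbit enters $V^+$, and the order of the pole of $f^{ln}(z)$ tends to infinity. But $f^{ln}$ is an isomorphism from $\Gamma$ onto its image, so this order is at most the degree of $f^{ln}(\Gamma)$. This is a contradiction.
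\end{proof}

\subsection{Forward and backward orbits}
\begin{prop}\label{density}
Assume that $\delta\coloneqq\Jac(f)$ is not a root of unity, and let $z,z'\in\A^2(k)$ be non-periodic points.
\begin{enumerate}
\item The points $(f^n(z),f^{-n}(z'))$, $n\geq0$, are Zariski dense in $\A^4$.
\item If $\theta\in k^*$ is not a root of unity, then the points $(f^n(z),f^{-n}(z'),\theta^{d^n})$, $n\geq0$, are Zariski dense in $\A^5$.
\end{enumerate}
\end{prop}
Of course, density is not affected by removing finitely many points.
\begin{proof}
In both cases we have an orbit of a finite morphism $G$, namely $f\times f^{-1}$ or its product with $w\mapsto w^d$. The Zariski closures of the tails of the orbit decrease, so from some index $n_0$ on they all equal one closed set $Z$. Then $G(Z)=Z$. Hence $G$ permutes the irreducible components of $Z$, and some iterate $G^l$ maps each of them onto itself.

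(1) Let $Y$ be a component containing the $n_0$-th point. It contains the $G^l$-orbit of that point, so the two projections $\pi_1,\pi_2\colon Y\to\A^2$ have infinite image. As $f$ has no periodic curve, both are dominant, and $\dim Y\geq2$. Lemma~\ref{hypersurface}, applied to each factor, excludes $\dim Y=3$.

Suppose that $\dim Y=2$. Put $\omega\coloneqq dx\wedge dy$ and write $\pi_1^*\omega=J\,\pi_2^*\omega$ with $J\in k(Y)^*$. Pulling back by $G^l$ gives $J\circ G^l=\delta^{2l}J$. Let $e$ be the degree of $\pi_1$, and let $\nu\in k(x,y)^*$ be the norm of $J$ with respect to $\pi_1$. Since $G^l$ is an automorphism of $Y$ lying over $f^l$, we get
\[
\nu\circ f^l=\delta^{2le}\nu.
\]
Any component of the divisor of $\nu$ on $\A^2$ would be a periodic curve. So $\nu$ is constant and $\delta^{2le}=1$, contrary to the assumption. Therefore $Y=\A^4$.

(2) By (1), some component $Y$ of $Z$ dominates $\A^4$. If $Y\neq\A^5$, it is a hypersurface, and Lemma~\ref{hypersurface} shows that $Y=\A^4\times\{w_0\}$, where $w_0^{d^l}=w_0$. As $Y$ contains a point of the orbit, $w_0=\theta^{d^n}$ for some $n$. Then $\theta$ is a root of unity, a contradiction.
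\end{proof}

\section{Marked points and their B\"ottcher coordinates}\label{secbottcher}
In this section and the next, $f$ is a normalized automorphism of degree $d$ over $\K(B)$. We assume that the coefficients of $f^{\pm1}$ and the coordinates of $\sigma$ are regular on $\Lambda$, and that $B\setminus\Lambda$ is a non-empty set of $\K$-rational points. We write $R_p$ and $V_p^\pm$ for the objects of Lemma~\ref{filtration} attached to $(F,|\cdot|_p)$. For $t\in\Lambda(\C)$, we write $R(t)$ and $V^\pm(t)$ for those attached to $f_t$ and the usual absolute value of $\C$.

\subsection{Growth of the polar divisors}
Let $p\in B(\C)$. If the forward orbit of $\sigma$ meets $V_p^+$, then by Lemma~\ref{filtration} there is a rational number $D_p^+>0$ such that $\log\|\sigma_n\|_p=d^nD_p^+$ for all large $n$. Otherwise we put $D_p^+\coloneqq0$. In that case $\|\sigma_n\|_p\leq\max\{R_p,\|\sigma\|_p\}$ for all $n\geq0$, because $\sigma_n\in V_p^-$ implies $\|\sigma_n\|_p\leq\|\sigma\|_p$. We define $D_p^-$ in the same way from the backward orbit, and set
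\[
D^\pm\coloneqq\sum_pD_p^\pm\,[p],\qquad D\coloneqq\max\{D^+,D^-\}.
\]
These $\Q$-divisors are supported on $B\setminus\Lambda$; compare \cite{Ingram}. By construction, as $n$ runs over the non-negative integers,
\begin{equation}\label{finitevalues}
D(\sigma_{\pm n})-d^nD^\pm\ \text{ and }\ D(\sigma_n,\sigma_{-n})-d^nD\ \text{ take finitely many values.}
\end{equation}
For the rest of this section we assume that
\begin{equation}\label{shift}
D^+\neq0,\qquad D^-\neq0,\qquad D_q^->D_q^+\ \text{ whenever }\ D_q^->0,
\end{equation}
and we fix a point $p$ with $D_p^+>0$.

\subsection{The two germs}\label{germs}
We adapt the B\"ottcher coordinate of Hubbard and Oberste-Vorth \cite{HOV}. Choose $\rho\in F$ with $|\rho|_p=R_p$, and use the coordinates $u=x/y$ and $v=\rho/y$. By \eqref{normal}, we have $f(x,y)=y^d\,(vQ_1,\,1+vQ_2)$ with $Q_1,Q_2\in\O_p[u,v]$. In these coordinates $f$ becomes
\[
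\tilde f(u,v)=\left(\frac{vQ_1}{1+vQ_2},\ \frac{\rho^{1-d}v^d}{1+vQ_2}\right),
\]
and both components lie in $v\,\O_p[[u,v]]$. Since $\Q\subset\O_p$, we may extract roots by the binomial series and define
\[
\Psi\coloneqq\prod_{j\geq0}\big((1+vQ_2)\circ\tilde f^{\,j}\big)^{1/d^{j+1}}\in1+v\,\O_p[[u,v]].
\]
The product converges because its $j$-th factor is $1$ modulo $v^{d^j}$.

Put $u_n\coloneqq x_n/y_n$ and $v_n\coloneqq\rho/y_n$. For large $n$ we have $\ord_pv_n=d^nD_p^++\ord_p\rho$ and $\ord_pu_{n+1}\geq\ord_pv_n$. So there is $c>0$ such that, if $N$ is a large enough integer,
\begin{equation}\label{orders}
\ord_p(u_n,v_n)\geq cd^n\qquad\text{for all }n\geq N.
\end{equation}
For $n\geq N$ we have in $F_p$
\begin{equation}\label{product}
y_n\Psi(u_n,v_n)=y_n\prod_{j\geq n}\big(y_{j+1}/y_j^d\big)^{1/d^{j+1-n}}.
\end{equation}
Raising the right-hand side to the power $d$ replaces $n$ by $n+1$. Hence $\zeta\coloneqq y_N\Psi(u_N,v_N)$ satisfies
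\begin{equation}\label{zeta}
\zeta^{d^{n-N}}=\rho\,v_n^{-1}\,\Psi(u_n,v_n)\qquad(n\geq N).
\end{equation}

The product \eqref{product} also converges in the complex topology. Indeed, \eqref{orders} shows that $x_N(t)/y_N(t)$ and $R(t)/y_N(t)$ tend to $0$ as $t\to p$. So $\sigma_N(t)\in V^+(t)$ for all $t$ in a punctured disk $U\subset\Lambda(\C)$ around $p$. By Lemma~\ref{filtration}(1), for $j\geq N$ the function $y_{j+1}/y_j^d$ stays within $1/4$ of $1$ on $U$, and it equals $1$ at $p$. With principal roots, the infinite product therefore converges uniformly on $U\cup\{p\}$. Both kinds of convergence imply convergence of each Taylor coefficient, so the two limits agree. Thus $\zeta$ is a holomorphic function without zeros on $U$, with a pole of order $d^ND_p^+$ at $p$, and
\begin{equation}\label{growthzeta}
\log^+\|\sigma_n(t)\|=d^{n-N}\log|\zeta(t)|+O(1)
\end{equation}
uniformly for $t\in U$ and $n\geq N$. The definition of $\eta$ depends on the backward orbit.

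\smallskip
\textbf{Case 1: $D_p^->0$.} We take $N$ large enough for the symmetric construction to apply to $f^{-1}$. It gives coordinates $u_n'\coloneqq y_{-n}/x_{-n}$ and $v_n'\coloneqq\rho/x_{-n}$ satisfying an estimate like \eqref{orders}, a series $\Psi'\in1+v'\O_p[[u',v']]$, and a germ $\eta$ with
\begin{equation}\label{eta}
\eta^{d^{n-N}}=\rho\,(v_n')^{-1}\,\Psi'(u_n',v_n')\qquad(n\geq N).
\end{equation}
The analogue of \eqref{growthzeta} holds for $\sigma_{-n}$ and $\eta$. By \eqref{shift}, the pole of $\eta$ has larger order than that of $\zeta$. So $|\eta|\geq|\zeta|$ on $U$, after shrinking $U$.

\smallskip
\textbf{Case 2: $D_p^-=0$.} We put $\eta\coloneqq\zeta$. As $\|\sigma_{-n}\|_p$ is bounded for $n\geq0$, we can take $N$ so large that $|\zeta|_p=|y_N|_p>R_p\max\{1,\|\sigma_{-N}\|_p\}$. After shrinking $U$, we get $R(t)\max\{1,\|\sigma_{-N}(t)\|\}\leq|\zeta(t)|$ on $U$. Lemma~\ref{filtration}(3) then gives $\|\sigma_{-n}(t)\|\leq|\zeta(t)|^{d^{n-N}}$ for $n\geq N$.

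\smallskip
In both cases we obtain, uniformly for $t\in U$ and $n\geq N$,
\begin{equation}\label{growtheta}
\log^+\|(\sigma_n(t),\sigma_{-n}(t))\|=d^{n-N}\log|\eta(t)|+O(1).
\end{equation}

\subsection{Absence of multiplicative relations}
\begin{prop}\label{norelation}
Assume \eqref{shift}, and assume that $\Jac(f)\in F$ is not a root of unity. Then $\zeta^a/\eta^b\notin F$ for all integers $a>b>0$.
\end{prop}
\begin{proof}
Suppose that $\theta\coloneqq\zeta^a/\eta^b$ lies in $F$. For $n\geq N$, put
\[
w_n\coloneqq\rho^{b-a}\,v_n^a\,\theta^{d^{n-N}}\in F.
\]
By \eqref{zeta} and \eqref{eta}, we have $w_n=W(\xi_n)$, where
\[
\begin{aligned}
\xi_n&\coloneqq(u_n,v_n,u_n',v_n'),&\quad W&\coloneqq(v')^b\,\Psi(u,v)^a\,\Psi'(u',v')^{-b}&&\text{in Case 1,}\\
\xi_n&\coloneqq(u_n,v_n),&\quad W&\coloneqq v^b\,\Psi(u,v)^{a-b}&&\text{in Case 2.}
\end{aligned}
\]
The series $W$ has coefficients in $\O_p$ and no constant term. So \eqref{orders} gives $\ord_p(\xi_n,w_n)\geq cd^n$ for some $c>0$, while \eqref{finitevalues} gives $\deg(\xi_n,w_n)=O(d^n)$. Since $D^+\neq0$, the points $\sigma_N$ and $\sigma_{-N}$ are not periodic, and Proposition~\ref{density} applies to them over an algebraic closure of $F$.

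Suppose first that $\theta$ is not a root of unity. Lemma~\ref{algebraization}, applied to the series $w-W$, gives a non-zero polynomial vanishing at $(\xi_n,w_n)$ for all large $n$. Our changes of coordinates are birational, so we obtain a non-zero polynomial vanishing at $(\sigma_n,\sigma_{-n},\theta^{d^{n-N}})$ for all large $n$. (In Case 2 it does not involve $\sigma_{-n}$.) This contradicts Proposition~\ref{density}(2).

Suppose now that $\theta$ is a root of unity. We are then in Case 1, because $\zeta^{a-b}$ has a pole at $p$. Multiplying $a$ and $b$ by the order of $\theta$, we may assume $\theta=1$. Then $\xi_n$ is a zero of $\rho^{b-a}v^a-W$. This series has coefficients in $\O_p$, and it is non-zero, as one sees by setting $v'=0$. Lemma~\ref{algebraization} now gives a non-zero polynomial vanishing at $(\sigma_n,\sigma_{-n})$ for all large $n$, which contradicts Proposition~\ref{density}(1).
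\end{proof}

\section{Height inequalities and the Hodge index theorem}\label{secheights}
In this section we assume that $\sigma$ is not globally periodic and that $S$ is infinite. For each $n\geq1$, the equation $\sigma_n(t)=\sigma(t)$ is non-trivial and defined over $\K$. Hence $S\subset\Lambda(\Qbar)$.

\subsection{Periodic parameters have bounded height}
Let $h$ be the absolute logarithmic Weil height on affine space. For a tuple $\phi\in\K(B)^r$, the function $t\mapsto h(\phi(t))$ is a Weil height attached to $D(\phi)$. The bounded height statement below is known \cite[Theorem 1.3]{Zhang}, and goes back to Ingram \cite{Ingram} in a special case. We give a direct proof.

\begin{lem}\label{bounded}
The divisors $D^+$ and $D^-$ are non-zero. Every Weil height on $B$ is bounded on $S$, and $h(\sigma_n(t))$ is bounded uniformly for $t\in S$ and $n\in\Z$.
\end{lem}
\begin{proof}
Suppose that $D^+=0$. By \eqref{finitevalues}, there is an integer $r$ with $\deg(\sigma_n-\sigma)\leq r$ for all $n\geq0$. Choose $r+1$ parameters in $S$, and let $n\geq1$ be a common period of the corresponding points. Both coordinates of $\sigma_n-\sigma$ vanish at these parameters, so $\sigma_n=\sigma$, a contradiction. The same argument shows that $D^-\neq0$.

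Let $\gamma$ be the tuple of all coefficients of $f$ and $f^{-1}$. For $t\in S$, we apply Lemma~\ref{filtration}(2) to $f_t$ at every place of $\K(t)$ and sum. This gives
\begin{equation}\label{heightbound}
h(\sigma_n(t))\leq h(\gamma(t))+\log(4d^2)\qquad(t\in S,\ n\in\Z).
\end{equation}
As $D^+\neq0$, there is $m$ with $\deg\sigma_m>\deg\gamma$. The divisor $D(\sigma_m)-D(\gamma)$ is then ample, and \eqref{heightbound} says that its height is bounded above on $S$. So every Weil height on $B$ is bounded on $S$, and in particular so is the right-hand side of \eqref{heightbound}.
\end{proof}

\subsection{Hermitian line bundles on arithmetic surfaces}
We use smooth Hermitian line bundles $\Lbar$ on regular projective models of $B$ over $\O_\K$, written additively. We denote by $L$ the generic fiber of $\Lbar$ and by $h_{\Lbar}$ its absolute height function. Heights and intersection numbers are unchanged by pulling back to a dominating model.

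For $\phi\in\K(B)^r$, the map $[1:\phi]\colon B\to\P^r$ extends to a morphism on some such model. Let $\Lbar(\phi)$ be the pullback of $\O(1)$ with its Fubini-Study metric. Its generic fiber is $\O(D(\phi))$, and the canonical section has norm $e^{-\lambda(\phi)}$ on $B(\C)$, where
\[
\lambda(\phi)\coloneqq\tfrac12\log\big(1+|\phi_1|^2+\dots+|\phi_r|^2\big).
\]
Both $\lambda(\phi)-\log^+\|\phi\|$ and $h_{\Lbar(\phi)}-h\circ\phi$ lie between $0$ and $\frac12\log(r+1)$. These bundles are semipositive and have non-negative height. The inequality of successive minima therefore takes the following form.

\begin{thm}[{S.-W.~Zhang \cite[Theorem (1.10)]{SWZhang}}]\label{minima}
Let $\Lbar$ be a sum of bundles of the form $\Lbar(\phi)$, with $\deg L>0$. If $h_{\Lbar}\leq H$ on an infinite subset of $B(\Qbar)$, then
\[
0\leq\Lbar^2\leq2[\K:\Q]\,H\deg L.
\]
\end{thm}

Let $\hat h$ be the N\'eron-Tate height on $\mathrm{Pic}^0(B)$ attached to the theta polarization. It is a non-negative quadratic form that vanishes only on torsion classes.

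\begin{thm}[Faltings \cite{Faltings}, Hriljac \cite{Hriljac}]\label{hodge}
Let $\Lbar$ be a Hermitian line bundle with $\deg L=0$. Write its metric on $B(\C)$ as $e^{-\varphi}\|\cdot\|_0$, where $\|\cdot\|_0$ is flat. Then
\[
2[\K:\Q]\,\hat h(L)+\frac1{2\pi}\int_{B(\C)}|\nabla\varphi|^2\leq-\Lbar^2.
\]
\end{thm}

This theorem is often stated as the equality $\Lbar_0^2=-2[\K:\Q]\,\hat h(L)$. Here $\Lbar_0$ is a Hermitian $\Q$-line bundle with generic fiber $L$, with flat metrics, and with degree zero on every vertical curve. To pass to the form above, note that $\Lbar-\Lbar_0$ is vertical, hence orthogonal to $\Lbar_0$. Its square is a sum of non-positive local terms, and the term of our embedding $\K\subset\C$ is $-\frac1{2\pi}\int|\nabla\varphi|^2$. See also \cite[\S2]{YZ1}.

\subsection{A relation between the two germs}
\begin{prop}\label{relation}
Assume \eqref{shift}, and let $\zeta$ and $\eta$ be as in \S\ref{germs}. Then $\zeta^a/\eta^b\in F$ for some integers $a>b>0$.
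\end{prop}
\begin{proof}
\textbf{Step 1: Two line bundles of the same degree.}
By \eqref{shift}, we have $\deg D>\deg D^+>0$. Choose integers $a>b>0$ such that $E\coloneqq aD^+-bD$ has integer coefficients and degree zero. By \eqref{finitevalues}, we can restrict $n$ to an infinite set of positive integers on which the divisor
\[
aD(\sigma_n)-bD(\sigma_n,\sigma_{-n})-d^nE
\]
is constant. This divisor is a difference of two effective base-point-free divisors supported on $B\setminus\Lambda$. So it equals $D(\beta)-D(\alpha)$ for two fixed tuples $\alpha,\beta$ of regular functions on $\Lambda$, defined over $\K$. Put
\[
\Lbar_n\coloneqq a\Lbar(\sigma_n)+\Lbar(\alpha),\qquad\Lbar_n'\coloneqq b\Lbar(\sigma_n,\sigma_{-n})+\Lbar(\beta).
\]
The generic fiber of $\Lbar_n-\Lbar_n'$ is $\O(d^nE)$.

\smallskip
\textbf{Step 2: The self-intersection of their difference.}
The bundle $\Lbar_n+\Lbar_n'$ has degree $O(d^n)$. By Lemma~\ref{bounded}, its height is bounded on the infinite set $S$, independently of $n$. Theorem~\ref{minima} gives
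\begin{equation}\label{small}
-(\Lbar_n-\Lbar_n')^2=(\Lbar_n+\Lbar_n')^2-2(\Lbar_n)^2-2(\Lbar_n')^2\leq(\Lbar_n+\Lbar_n')^2=O(d^n).
\end{equation}

\smallskip
\textbf{Step 3: Applying the Hodge index theorem.}
Theorem~\ref{hodge} and \eqref{small} give $d^{2n}\hat h(E)=O(d^n)$, so the class of $E$ is torsion. Write $mE=-\Div\vartheta$ with $m\geq1$ and $\vartheta\in F^*$. Giving the canonical section of $\O(d^nE)$ the norm $|\vartheta|^{-d^n/m}$ defines a flat metric. The function $\varphi$ of Theorem~\ref{hodge} for $\Lbar_n-\Lbar_n'$ is then
\[
\varphi_n=a\lambda(\sigma_n)-b\lambda(\sigma_n,\sigma_{-n})+\lambda(\alpha)-\lambda(\beta)-\frac{d^n}{m}\log|\vartheta|.
\]
By the same theorem and \eqref{small},
\[
\int_{B(\C)}|\nabla(d^{-n}\varphi_n)|^2=O(d^{-n}).
\]
On the other hand, by \eqref{growthzeta} and \eqref{growtheta}, the functions $d^{-n}\varphi_n$ converge locally uniformly on $U$ to
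\[
d^{-N}\log|\zeta^a/\eta^b|-\frac1m\log|\vartheta|.
\]
This limit has zero gradient in the sense of distributions, so it is constant. Thus the holomorphic function $\zeta^{am}\eta^{-bm}\vartheta^{-d^N}$ has constant modulus on $U$, and is constant. Hence $\zeta^{am}/\eta^{bm}\in F$.
\end{proof}

\section{Proof of the main theorem}\label{secproof}
Let $f_t$ and $\sigma$ be as in Theorem~\ref{main}, and suppose that $S$ is infinite. We regard the family as a single automorphism $f$ over an algebraic closure of $\K(B)$.

By Friedland and Milnor \cite{FM}, a plane polynomial automorphism is conjugate either to a triangular map, whose iterates have bounded degree, or to a composition of maps $(x,y)\mapsto(y,p_i(y)-\delta_ix)$ with $\deg p_i\geq2$. Their theorem is stated over $\C$, and it holds over any algebraically closed field of characteristic zero by the Lefschetz principle. As the $f_t$ are of H\'enon type, the iterates of $f$ have unbounded degree, so the second alternative holds.

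Such a composition has leading part $(0,c_+y^d)$, and its inverse has leading part $(c_-x^d,0)$, where $d=\prod_i\deg p_i$. Rescaling $x$ and $y$ by $(d-1)$-th roots of $c_-$ and $c_+$ makes it normalized. So we reach the setting of Section~\ref{secbottcher} by enlarging $\K$, replacing $\Lambda$ by a finite cover, removing finitely many parameters, and conjugating. These operations preserve the hypotheses of the theorem, and $S$ remains infinite.

By Lemma~\ref{bounded}, the divisors $D^+$ and $D^-$ are non-zero. Replacing $\sigma$ by $\sigma_{-m}$ leaves $S$ unchanged and multiplies $D^\pm$ by $d^{\mp m}$. Taking $m$ large, we may therefore assume \eqref{shift}. Proposition~\ref{relation} now gives integers $a>b>0$ with $\zeta^a/\eta^b\in F$, which contradicts Proposition~\ref{norelation}. Hence $S$ is finite.\qed

\end{document}
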